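# Sharp distortion bounds for the Koebe–Weyl correspondence in hyperbolic 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Wu proved that a complete hyperbolic surface of genus zero is conformal to a circle domain exactly when it bounds the convex hull of a circle type set in hyperbolic 3-space. We show that the two sets can be chosen so that their boundaries are homeomorphic by a uniformly quasi-Möbius map, and we find the optimal distortion. The result holds for all hyperbolic plane domains and all complete conformal metrics of curvature at least $-1$. The main tools are reflection groups and sharp estimates for plane sections of convex surfaces. We also prove the area bound $8\pi$ proposed by Luo and Wu.

## 1. Introduction

### 1.1. The main result

A domain $U=\hat{\mathbb C}\setminus X$ is a *circle domain*, and $X$ is of *circle type*, if every component of $X$ is a point or a round disk. By a *convex set* we mean a closed convex set $K\subset\mathbf H^3$ of dimension at least two. Its boundary $\partial K$ carries the path metric, and denotes the double of $K$ when $\dim K=2$. Its *ideal boundary* is $Y=\overline K\cap\mathbf S^2$, where $\mathbf S^2=\hat{\mathbb C}$.

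Luo and Wu [LW, Theorem 1.1] showed that every circle domain with $|X|\ge3$, in its Poincaré metric, is isometric to the boundary of the convex hull of a circle type set $Y$, and conversely. Zhao [Z2] extended the first statement to metrics of curvature at least $-1$. These theorems do not say how far the shape of $Y$ can be from that of $X$. We give the sharp answer.

For distinct $a,b,c,d\in\hat{\mathbb C}$, let $\delta(a,b;c,d)$ be the distance between the geodesics $ab$ and $cd$ in $\mathbf H^3$. In terms of cross ratios,
$$\cosh\delta(a,b;c,d)=\frac{|a-c||b-d|+|a-d||b-c|}{|a-b||c-d|}.\tag{1.1}$$
Call a conformal homeomorphism $f:U\to\partial K$ *controlled*, with constant $C_0$, if the following hold.

- It extends continuously to $\overline U$, and the extension restricts to a homeomorphism $\phi:\partial X\to\partial Y$.
- For all distinct $a,b,c,d\in\partial X$, the numbers $\delta_X=\delta(a,b;c,d)$ and $\delta_Y=\delta(\phi a,\phi b;\phi c,\phi d)$ satisfy

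$$\frac2\pi\,\delta_Y-C_0\ \le\ \delta_X\ \le\ \frac{\pi^2}2\cosh\frac{\delta_Y}2+C_0.\tag{1.2}$$

The map $\phi$ matches the components of $X$ with those of $Y$, and points with points.

**Theorem 1.1.** *The following statements hold with a universal constant $C_0$.*

*(a) Let $U=\hat{\mathbb C}\setminus X$ be a domain with $|X|\ge3$, and let $g$ be a complete conformal metric on $U$ of curvature at least $-1$ in the sense of Alexandrov. There are a convex set $K$ and a controlled isometry $f:(U,g)\to\partial K$ under which every round component of $X$ corresponds to a round component of $Y$.*

*(b) Let $K$ be a convex set with $\partial K$ connected and $|Y|\ge3$. There are a domain $U=\hat{\mathbb C}\setminus X$ and a controlled conformal map $f:U\to\partial K$ under which every round component of $Y$ corresponds to a round component of $X$.*

*(c) Take two round components of $X$ in (a), or of $Y$ in (b). Let $s_X$ and $s_Y$ be the distances between the hyperbolic planes spanned by the two disks in $X$ and in $Y$. Then*
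$$\frac2\pi\,s_Y\ \le\ s_X\ \le\ \pi\sinh\frac{s_Y}2.\tag{1.3}$$

If $g$ is the Poincaré metric, then $K$ is the convex hull of $Y$. Otherwise a plane would cut a compact cap off $K$, and the positive extrinsic curvature of the cap would contradict the Gauss equation. So the circle type case of Theorem 1.1 contains the theorem of Luo and Wu, and that of Zhao when $|X|\ge3$.

Both sides of (1.3) are optimal at every distance. So are both sides of (1.2), up to the additive constant, which we do not determine.

**Theorem 1.2.** *Let $L,\varepsilon>0$. Each of the following occurs for the convex hull of a circle type set with countably many components, and a conformal map from a circle domain onto its boundary:*

1. *$s_Y=L$ and $s_X=\pi\sinh(L/2)$;*
2. *$\delta_Y=L$ and $\delta_X\ge\frac{\pi^2}2\cosh(L/2)-C$, with $C$ universal;*
3. *$\delta_Y=L$ and $\delta_X\le 2L/\pi+\varepsilon$;*
4. *$s_Y=L$ and $s_X\le 2L/\pi+\varepsilon$.*

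With countably many components, the circle domain is unique by He and Schramm [HS], and the circle type convex set is unique by [LLR, Z1]. Hence no other choice avoids these examples. Conversely, in this case *every* conformal map from a circle domain onto $\partial K$ satisfies (1.2) and (1.3). For instance, (1.2) compares the vertices of an ideal polyhedron with the punctures of its uniformization, independently of the number of vertices.

**Corollary 1.3.** *The maps $\phi$ in Theorem 1.1 are quasi-Möbius with a universal distortion function. If $\phi$ is normalized to fix $0,1,\infty$, then in the chordal metric*
$$|x-x'|\le C|\phi x-\phi x'|^{2/\pi},\qquad |\phi x-\phi x'|\le C\Big(\log\frac4{|x-x'|}\Big)^{-2}.$$
*Neither exponent can be improved.*

### 1.2. History and related work

The proofs in [LW] and [Z2] use Schramm's transboundary extremal length. They show that Koebe's circle domain conjecture is equivalent to the existence of circle type realizations. OpenAI has announced a proof of that conjecture [O], which we do not use. Schlenker [S2] studied unbounded convex sets with prescribed conformal data, and [BDMS] treats convex hulls of quasicircles.

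The classical comparison between a domain and the boundary of the convex hull of its complement is the theorem of Sullivan and Epstein–Marden [EM]. For multiply connected domains, quasiconformal comparisons of that kind require uniform perfectness [MM, BC]. Theorem 1.1 compares the boundary sets instead, and needs no such hypothesis.

From [LW] we keep the plan of approximating and then using a universal area bound. Zhao [Z2] also starts from convex surfaces whose boundary curves lie in planes. The use of reflection groups goes back to Koebe. The constant $\pi^2$ behind the left sides of (1.2) and (1.3) is Brown Flinn's bound for the perimeter of a hyperbolically convex set [BF], in the spherical form due to Crane [Cr].

### 1.3. Organization of the paper

Preliminaries and an outline are in §2. Area and length estimates are in §3, and extremal length estimates in §4. We pass to limits in §5. Parts (a) and (b) of Theorem 1.1, each with the corresponding case of (c), are proved in §6 and §7. Theorem 1.2 and Corollary 1.3 are proved in §8.

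## 2. Notation, preliminaries and outline of the proof

### 2.1. Notation

The letter $C$ denotes universal constants. Conformal maps may reverse orientation. Closures and Euclidean quantities refer to the Poincaré ball unless another model is named.

The ring $1<|z|<e^s$ has modulus $s/2\pi$. A ring $R$ separating $\{a,b\}$ from $\{c,d\}$ satisfies
$$2\pi\operatorname{mod}R\le\delta(a,b;c,d)+\log32.\tag{2.1}$$
Indeed, for $(a,b,c,d)=(0,-1,w,\infty)$, Teichmüller's theorem [Ah, Ch. III] bounds the left side by $\log(16(|w|+1))$, while $\cosh\delta\ge2|w|-1$.

In the upper half-space model write
$$x=e^t\big(v,\sqrt{1-|v|^2}\big),\qquad |v|\le1.$$
The level sets of $t$ are planes, and $t$ is arclength on the *axis* $v=0$. The map $(\tanh t,\,v/\cosh t)$ gives Klein coordinates. The *cylinder metric* $m_0=|dx|/|x|$ is the product of the $t$-line and the round hemisphere.

### 2.2. Convex surfaces

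A *convex body* is a convex set with interior. For a convex body put $\Sigma_K=\partial K\cup Y$. In the Klein model this is the boundary of a Euclidean convex body. Hence its intersection with a half-space is connected, and radial projection is a homeomorphism $\Sigma_K\to\mathbf S^2$ fixing $Y$. In particular $\overline{\partial K}\cap\mathbf S^2=\partial Y$. This equality also holds when $\dim K=2$.

In bi-Lipschitz charts, $\partial K$ has a measurable metric tensor, hence a conformal structure by the measurable Riemann mapping theorem. It agrees with Reshetnyak's structure [Re], since both compute moduli of curve families from intrinsic length and area. Conformal metrics on $\mathbf H^3$ all induce this structure.

We use Alexandrov's convergence theorem [Al, Ch. III and XII], which allows doubly covered limits. The following form results from intersecting with large balls.

**Theorem 2.1 (Alexandrov).** *Let convex bodies $K_n$, with $o\in\partial K_n$, converge in the Hausdorff sense on compact sets to a convex set $\widetilde K$ of dimension at least two. Along a subsequence, $(\partial K_n,o)$ converges in the pointed Gromov–Hausdorff sense to a component of $\partial\widetilde K$, compatibly with the maps into $\mathbf H^3$.*

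### 2.3. Metrics of curvature at least $-1$

We write conformal metrics as length elements. By [Re] (see also [Ri]), a metric of curvature at least $-1$ is locally $e^u|dz|$, with area element $e^{2u}dx\,dy$. Here $u$ is a superharmonic function plus a continuous one, and
$$\Delta u\le e^{2u}$$
as distributions. Thus $u$ is lower semicontinuous and is everywhere the limit of its means. By Kato's inequality, the minimum of two such functions satisfies the same differential inequality.

### 2.4. Outline of the proof

We approximate by convex bodies invariant under groups generated by finitely many reflections. Their ideal boundaries are totally disconnected, and their whole boundary spheres have conformal parametrizations in $W^{1,2}$. Ordinary extremal length therefore applies, and plane sections give the sharp constants. The reflection planes force round disks to correspond to round disks in the limit.

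## 3. Area and length estimates on convex surfaces

### 3.1. The sharp area bound

Luo and Wu [LW, §4] proved the next theorem with $16\pi$ and proposed the value $8\pi$.

**Theorem 3.1.** *The boundary of a convex set in the Poincaré ball has Euclidean area at most $8\pi$, and this is optimal.*

*Proof.* A doubled plane has area at most $2\pi$, so let $K$ be a body. After intersecting with large balls and smoothing, we may assume that $K$ is compact and smooth. We may also assume that $K$ contains the origin $o$. Indeed, moving the origin to the nearest point of $K$ brings it closer to all points of $K$, which increases the Euclidean area.

Let $u=\cosh d(o,\cdot)$, let $q\ge0$ be its outward normal derivative, and let $B\ge0$ be the shape operator. In the induced hyperbolic metric of $\partial K$,
$$\Delta u=2u-q\operatorname{tr}B,\qquad\nabla q=B\nabla u,\qquad|\nabla u|^2=u^2-1-q^2.$$
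The Euclidean area element is $(1+u)^{-2}dA$. The outward normal rays map $\partial K$ diffeomorphically to $\mathbf S^2$ and pull its area element back to $(u+q)^{-2}\det(1+B)\,dA$.

Put $a=-(1+u)^{-1}(u+q)^{-2}$. Using $|\nabla u|^2\le u^2-q^2$ and $\langle B\nabla u,\nabla u\rangle\le|\nabla u|^2\operatorname{tr}B$, we get
$$\frac1{(1+u)^2}+\operatorname{div}(a\nabla u)\le\frac{2u^2-2q}{(1+u)^2(u+q)^2}+\frac{(2u-q)\operatorname{tr}B}{(1+u)(u+q)^2}\le\frac{2\det(1+B)}{(u+q)^2}.$$
Integration gives $8\pi$.

For optimality, remove from $\mathbf H^3$ finitely many small disjoint half-spaces whose disks cover almost all of $\mathbf S^2$. Each bounding plane has nearly twice the area of its disk. ∎

### 3.2. Lengths of plane sections

We use two auxiliary conformal metrics on the hyperbolic plane:

- (S) the spherical metric in the hemisphere model;
- (Q) the metric $|dz|/\operatorname{Re}z$ on the quadrant $\operatorname{Re}z>0$ of the upper half-plane.

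They have curvature $1$ and $-1$. The equator, respectively the positive real axis, is a geodesic of the auxiliary metric. Let $b$ be arclength on it. Hyperbolic lines with both ends on it are halves of auxiliary circles centered on it.

Let $\ell(x,b)$ be the auxiliary length of the hyperbolic ray from $x$ to $b$, and let $\alpha$ be the radius of the circle containing this ray.

**Lemma 3.2.** *We have $|\partial_b\ell|\le\pi/2$ in case (S), and $|\partial_b\ell|\le\frac\pi2\cosh\alpha$ in case (Q).*

*Proof.* Parametrize the ray by the central angle $\varphi\in[0,\psi]$, measured from $b$, where $\psi<\pi$. As $b$ moves, the circle moves in the pencil through $x$ and its mirror image. Circles are zero sets of affine functions on the sphere or hyperboloid. So the normal speed is affine in $\cos\varphi$, and its absolute value is $(\cos\varphi-\cos\psi)/(1-\cos\psi)$.

The endpoints contribute nothing to the first variation of length. Geodesic curvature times arclength is $|\cos\alpha|\,d\varphi$ in (S) and $\cosh\alpha\,d\varphi$ in (Q). Finally,
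$$\int_0^\psi\frac{\cos\varphi-\cos\psi}{1-\cos\psi}\,d\varphi=\frac{\sin\psi-\psi\cos\psi}{1-\cos\psi}\le\frac\pi2,$$
because $\int_0^\psi(\frac\pi2-\varphi)\sin\varphi\,d\varphi\ge0$. ∎

**Proposition 3.3.** *(a) ([BF, Cr]) In the hemisphere model, the boundary of a convex set has spherical length at most $\pi^2$.*

*(b) Let $E$ be a closed convex subset of the upper half-plane, invariant under inversion in $|z|=1$ and $|z|=e^s$. Suppose that $E$ contains the imaginary axis in its interior and meets the open half-disk with diameter $[e^{js-\varepsilon},e^{js+\varepsilon}]$ for each $j\in\mathbb Z$. Then $\partial E\cap\{\operatorname{Re}z>0,\ 1\le|z|\le e^s\}$ has (Q)-length at most $\pi\sinh(s/2+\varepsilon)$.*

*Proof.* By lower semicontinuity of length, it suffices to treat compact polygons in (a) and periodic polygons without ideal points in (b).

Let $x_i$ be the consecutive vertices and $b_i$ the forward endpoint of the line $x_ix_{i+1}$. This side has length $\ell(x_i,b_i)-\ell(x_{i+1},b_i)$. So the length of one circuit, or one period, is
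$$\sum_i\big(\ell(x_i,b_i)-\ell(x_i,b_{i-1})\big)=\sum_i\int_{b_{i-1}}^{b_i}\partial_b\ell(x_i,b)\,db.$$
The lines occurring in these integrals support the polygon, and $b$ moves monotonically. In (a) it goes once around the equator, so the length is at most $\pi^2$.

In (b), one period has twice the length in question, and $b$ increases by $2s$. A supporting line on the right of $E$ has endpoints $e^a,e^b$, where $[a,b]$ contains no interval $[js-\varepsilon,js+\varepsilon]$. For $js+\varepsilon\le b\le(j+1)s+\varepsilon$, this gives $2\alpha=b-a\le b-js+\varepsilon$. Hence half a period has length at most
$$\frac\pi2\int_\varepsilon^{s+\varepsilon}\cosh\frac{b+\varepsilon}2\,db\le\pi\sinh(s/2+\varepsilon).\qquad∎$$

## 4. Extremal length estimates

### 4.1. Parametrized bodies

A *parametrized body* is a convex body $K$ with a homeomorphism $F:\hat{\mathbb C}\to\Sigma_K$ in $W^{1,2}(\hat{\mathbb C};\mathbb R^3)$, such that $F^{-1}(Y)$ has zero area and $F$ is conformal on its complement. A *mirror* of $(K,F)$ is a pair $(T,P)$ of a round circle and a plane such that $F$ conjugates reflection in $T$ to reflection in $P$. Then $F(T)=\Sigma_K\cap\overline P$.

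For a Borel conformal metric $m$ on the closed ball, let $\ell_m(\tau)$ be the length of $\gamma_\tau=F(\{|z|=e^\tau\})$. The Cauchy–Schwarz inequality gives
$$\int\ell_m(\tau)^2\,d\tau\le2\pi\operatorname{Area}_m(\partial K).\tag{4.1}$$
For a Lipschitz function $u$ on the closed ball, conformal invariance and the coarea formula give
$$\int|\nabla(u\circ F)|^2\le\int dc\int_{\partial K\cap\{u=c\}}|\nabla u|\,ds.\tag{4.2}$$
The right side can be computed in any conformal metric. The inequality also holds on subregions, and for circle-valued $u$.

**Lemma 4.1.** *Let $\Gamma$ be generated by the reflections in the boundaries of finitely many disjoint closed round disks $D_i$, and let $\Lambda$ be its limit set. Let $K$ be a convex body with totally disconnected ideal boundary. Then every conformal homeomorphism $F:\hat{\mathbb C}\setminus\Lambda\to\partial K$ extends so that $(K,F)$ is a parametrized body.*

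*Proof.* The spheres $\hat{\mathbb C}$ and $\Sigma_K$ are the end compactifications, so $F$ extends to a homeomorphism. It is classical that $\Lambda$ has zero area. By Theorem 3.1, $F$ has finite energy off $\Lambda$.

Choose collars $A_i\subset D_i\setminus\Lambda$ along $\partial D_i$. For each $k$, the set $\Lambda$ is covered by the disjoint disks $\gamma D_i$ of generation $k$, whose diameters tend to zero with $k$. Inside each such disk, replace $F$ by the mean of $F\circ\gamma$ over $A_i$, interpolating across $\gamma A_i$ with a fixed cutoff.

By the Poincaré inequality on $A_i$ and conformal invariance, the new maps are bounded in $W^{1,2}(\hat{\mathbb C})$. They converge uniformly to $F$, so $F\in W^{1,2}$. ∎

### 4.2. Estimates from plane sections

**Proposition 4.2.** *Let $(K,F)$ be a parametrized body, and let $H_1,H_2$ be half-spaces at distance $s>0$. If $a,b,c,d$ are distinct, $F(a),F(b)\in\overline{H_1}$ and $F(c),F(d)\in\overline{H_2}$, then*
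$$\delta(a,b;c,d)\ge2s/\pi-\log32.$$

*Proof.* Take $H_1=\{t\le0\}$ and $H_2=\{t\ge s\}$, and let $u$ be $t$ truncated to $[0,s]$. Apply (4.2) in the cylinder metric. By Proposition 3.3(a),
$$\int|\nabla(u\circ F)|^2\le\pi^2s.\tag{4.3}$$
The sets $F^{-1}(\overline{H_i})$ are disjoint continua. By (4.3), the ring between them has modulus at least $s/\pi^2$. Now use (2.1). ∎

**Proposition 4.3.** *Let $(T_1,P_1)$ and $(T_2,P_2)$ be mirrors of $(K,F)$. Suppose that the planes are at distance $s>0$ and that the circles bound a ring $A$ of modulus $s'/2\pi$. Then $s'\ge2s/\pi$.*

*For each $\varepsilon>0$ there is $R$ with the following property. If each $K\cap P_i$ contains the disk of radius $R$ about the foot of the common perpendicular, then $s'\le\pi\sinh(s/2+\varepsilon)$.*

*Proof.* Take $P_1=\{t=0\}$ and $P_2=\{t=s\}$. The function in (4.3) is $0$ on $T_1$ and $s$ on $T_2$. So $2\pi s^2/s'\le\pi^2s$, which is the first claim.

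Under the further hypothesis, the axis lies in the interior of $K$. Let $\theta$ be the angle around it. The set $F(A)$ lies between the two planes, and $\theta\circ F$ has degree $\pm1$ on each concentric circle of $A$. Thus $\theta\circ F$ has energy at least $2\pi s'$ on $A$.

For large $R$, each section of $K$ by a plane containing the axis satisfies the hypotheses of Proposition 3.3(b). On such a section, $|\nabla\theta|\,ds$ is the metric (Q). By (4.2), the energy is at most $2\pi\cdot\pi\sinh(s/2+\varepsilon)$. ∎

### 4.3. The upper bound for four points

**Proposition 4.4.** *Let $(K_n,F_n)$ be parametrized bodies, and let $a_1,\dots,a_4\in\hat{\mathbb C}$ be distinct. Suppose that the points $F_n(a_j)$ converge to distinct points $y_j\in\mathbf S^2$. Put $L=\delta(y_1,y_2;y_3,y_4)$ and $L'=\delta(a_1,a_2;a_3,a_4)$. Then*
$$L'\le\frac{\pi^2}2\cosh\frac L2+C.$$

*Proof.* Assume $L'>0$. Normalize so that $a_1=-a_2=1$, $a_3=-a_4$ and $|a_3|=e^{L'}$. Fix a large $n$, drop it from the notation, and put $x_j=F(a_j)$. For $0<\tau<L'$, the curve $\gamma_\tau$ separates $x_1,x_2$ from $x_3,x_4$ in $\Sigma_K$. It follows that

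$(*)$ the convex hull of $\gamma_\tau$ meets all four segments $[x_i,x_j]$ with $i\in\{1,2\}$ and $j\in\{3,4\}$.

Otherwise a half-space would contain one of these segments and miss $\gamma_\tau$, although its intersection with $\Sigma_K$ is connected.

**Case $L\le1$.** Normalize $y_1=-y_2=e^{-L/2}$ and $y_3=-y_4$ with $|y_3|=e^{L/2}$. Such quadruples, including the degenerate ones, form a compact family.

In the Klein model, no point lies on all four chords $[y_i,y_j]$. Such a point would differ from one of $y_1,y_2$, and the ray from that one through it would end at both $y_3$ and $y_4$. By compactness and $(*)$, the curves $\gamma_\tau$ have Euclidean length bounded below by a universal constant, for large $n$. So (4.1) and Theorem 3.1 give $L'\le C$.

**Case $L>1$.** Take as axis the common perpendicular of $[x_1,x_2]$ and $[x_3,x_4]$. Write $L$ for its length, which tends to the original $L$ as $n\to\infty$. The two segments lie in the planes $t=\mp L/2$. The $v$-coordinates $v_j$ of the $x_j$ point in opposite directions within each pair. They satisfy $|v_j|\ge\lambda\ge1/2$, where $\lambda\to1$ as $n\to\infty$.

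*Step 1: the sections.* For $|t|\le L/2$, let $K_t$ be the section of $\overline K$ in the $v$-plane. Let $h(t,\omega)\ge0$ be its support function and $p(t)=\int h\,d\omega\le2\pi$ its perimeter.

Convexity in Klein coordinates says that $h/\cosh t$ is concave in $\tanh t$. Equivalently, on each interval, $h$ dominates the solution of $y''=y$ with the same boundary values. Since $p(\pm L/2)\ge4\lambda$ and $\coth1<2$, we obtain
$$p(t)\ge p_0(t):=\frac{4\lambda\cosh t}{\cosh(L/2)},\qquad|\partial_th|\le2h\quad\text{on }I=\{|t|\le L/2-1\}.\tag{4.4}$$

*Step 2: areas.* Let $J=\{t\in I:p(t)\le1/2\}$. Over $J$ we have $|v|\le p/2$, and the boundary of $K_t$ moves with normal speed at most $2h\le p$. So the $m_0$-area of $\partial K$ between levels $t$ and $t+dt$ is at most
$$\frac{\sqrt{1+p^2}}{\sqrt{1-p^2/4}}\,p\,dt\le(1+p^2)\,p\,dt.\tag{4.5}$$
Define
$$m=\min(1,e^{L/2-|t|})\,m_0,\qquad m'=\frac{\mathbf 1_J(t)}{p\sqrt{1-p^2}}\,m_0.$$

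On a slab of width one, and on each end $|t|\ge L/2-2$, the metric $m$ is at most $C$ times the Euclidean metric of a Poincaré ball centered on the axis. By Theorem 3.1, each such piece of $\partial K$ has $m$-area at most $C$. On a unit interval of $I$ not contained in $J$, (4.4) gives $p\ge e^{-2}/2$. Together with (4.5), this yields
$$\operatorname{Area}_m(\partial K)\le C+C\int_Ip\,dt,\qquad\operatorname{Area}_{m'}(\partial K)\le\int_I\Big(\frac1p+3p\Big)dt.\tag{4.6}$$

*Step 3: short curves.* We claim that for a small universal $\varepsilon_0$, every $\gamma=\gamma_\tau$ of $m$-length at most $\varepsilon_0$ has $m'$-length at least $1$.

By $(*)$, $\gamma$ meets $\{|t|\le L/2\}$. Hence its $m_0$-length $\ell$ is at most $2\varepsilon_0$, and $t$ and $v$ oscillate by at most $C\varepsilon_0$ on its convex hull. The segment $[x_i,x_j]$ is the graph of the 3-Lipschitz function
$$v_{ij}(t)=\frac{\sinh(L/2-t)\,v_i+\sinh(L/2+t)\,v_j}{\sinh L}.$$
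Let $t_0\in[-L/2,L/2]$ be a level attained on the hull. By $(*)$,
$$\frac{2\lambda\cosh t_0}{\cosh(L/2)}\le|v_{13}-v_{23}|(t_0)+|v_{13}-v_{14}|(t_0)\le C\varepsilon_0.$$
For small $\varepsilon_0$, the curve $\gamma$ therefore lies over the interior of $I$. It separates the connected sets $\Sigma_K\cap\{t\le1-L/2\}$ and $\Sigma_K\cap\{t\ge L/2-1\}$.

For each direction $\omega$, the set
$$\{(t,v):t\in I,\ v\in K_t,\ v\cdot\omega=h(t,\omega)\}$$
is a connected subset of $\Sigma_K$ joining these two sets. So it meets $\gamma$.

Let $\Delta$ be the oscillation of $t$ on $\gamma$, and let $p_*$ be the maximum of $p$ on $\gamma$. By (4.4) and Cauchy's perimeter formula, the projection of $\gamma$ to the $v$-plane has length at least $e^{-2\Delta}p_*$. In particular $p_*\le1/2$, so $\gamma$ lies over $J$. The total variation of $t$ on $\gamma$ is at least $2\Delta$. Hence
$$\ell^2\ge e^{-4\Delta}p_*^2+4\Delta^2\ge p_*^2-4\Delta p_*^2+4\Delta^2\ge p_*^2-p_*^4.$$
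Since $p\sqrt{1-p^2}$ increases on $[0,1/2]$, the claim follows.

*Step 4: conclusion.* Apply (4.1) with $m'$ to the short curves and with $m$ to the others. By (4.6),
$$L'\le C+2\pi\int_I\Big(\frac1p+Cp\Big)dt.$$
The integrand is convex in $p\in[p_0,2\pi]$. At both endpoints it is at most $1/p_0+C'p_0$, provided $C'$ is large. At $p=2\pi$ this follows from $1/p_0+C'p_0\ge2\sqrt{C'}$. Finally,
$$\int_Ip_0\,dt\le8,\qquad\int_I\frac{dt}{p_0}\le\frac{\pi}{4\lambda}\cosh\frac L2.$$
Letting $n\to\infty$ finishes the proof. ∎

## 5. Convergence of parametrized bodies

**Proposition 5.1.** *Let $(K_n,F_n)$ be parametrized bodies. Suppose that $F_n$ converges locally uniformly on a domain $U\ne\hat{\mathbb C}$ to a proper map $f:U\to\mathbf H^3$.*

*(a) The map $f$ extends continuously to $\overline U$, with boundary values $\phi:\partial U\to\mathbf S^2$. For $z\in\partial U$ and $z_n\in\hat{\mathbb C}$, we have $F_n(z_n)\to\phi(z)$ if and only if $z_n\to z$. In particular, $\phi$ is injective.*

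*(b) The map $\phi$ satisfies (1.2) with a universal constant.*

*(c) If $(T_n,P_n)$ are mirrors and $T_n$ converges to a circle $T\subset\partial U$, then $\phi(T)$ is a round circle. Any two disjoint circles $T$ of this kind, and their images, satisfy (1.3).*

*Proof.* (a) Fix $z_0\in U$, $z\in\partial U$ and a small $\varepsilon>0$. We may assume $z=0$. By properness, there is $r_0<|z_0|$ such that $f(U\cap\{|w|\le r_0\})$ lies within Euclidean distance $\varepsilon$ of $\mathbf S^2$. Choose $r_1$ with $\log(r_0/r_1)>16\pi^2/\varepsilon^2$.

Some compact path in $U$ crosses the ring $r_1\le|w|\le r_0$. For large $n$, the image under $F_n$ of every concentric circle in this ring therefore comes within $2\varepsilon$ of $\mathbf S^2$. By (4.1) and Theorem 3.1, one of these images has length at most $\varepsilon$. It lies in a closed half-space $\overline H$ of Euclidean diameter at most $C\varepsilon$.

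The set $\Sigma_{K_n}\setminus\overline H$ is connected and contains $F_n(z_0)$. It thus lies in the image of the exterior of that circle. Consequently
$$\operatorname{diam}F_n(\{|w|<r_1\})\le C\varepsilon$$
for all large $n$. This proves the continuous extension and the "if" statement.

Conversely, suppose that $F_n(z_n)\to\phi(z)$ and that $z_n\to z'\ne z$ along a subsequence. Choose distinct $c,d\in U\setminus\{z'\}$. Apply Proposition 4.2 with a fixed half-space around $f(c),f(d)$ and arbitrarily small half-spaces around $\phi(z)$. We get $\delta(z,z_n;c,d)\to\infty$, contradicting $z\ne z'$.

(b) If $\delta_Y>0$, the two pairs of image points lie in the interiors of closed half-spaces at distance arbitrarily close to $\delta_Y$. So Proposition 4.2 gives the lower bound, which is trivial when $\delta_Y=0$. Proposition 4.4 gives the upper bound.

(c) By (a), the curves $F_n(T_n)\subset\overline{P_n}$ converge to the Jordan curve $\phi(T)\subset\mathbf S^2$. This curve lies in a limit of the $\overline{P_n}$, so it is round, and $P_n$ converges to the plane it spans. The sections $K_n\cap P_n$ are the convex hulls of these curves, so they exhaust that plane. Apply Proposition 4.3, and let $n\to\infty$ and then $\varepsilon\to0$. ∎

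## 6. Proof of part (a) of Theorem 1.1

### 6.1. Approximation of the metric

We first prove a weak form of the Ahlfors–Yau Schwarz lemma for nonsmooth metrics.

**Lemma 6.1.** *The metric $g$ is at least $1/\pi$ times the Poincaré metric of $U$.*

*Proof.* Lift $g$ to a complete metric $e^u|dz|$ on the unit disk. Suppose that the circle $|z|=r$ has finite length $\ell$, and let $d$ be the distance from one of its points. The function
$$\min\Big(1,\frac{\log\coth(d/2)}{\log\coth(\ell/4)}\Big)$$
equals $1$ on this circle and tends to $0$ at the unit circle. Its energy is therefore at least $2\pi/\log(1/r)$.

By the Bishop–Gromov inequality, the distribution of $d$ with respect to area is at most $2\pi\sinh t\,dt$. So the energy is at most $2\pi/\log\coth(\ell/4)$. Hence $\ell\ge4r$, and $e^u$ has mean at least $2/\pi$ on every such circle.

Recentering at Lebesgue points proves the lemma almost everywhere. It then holds everywhere by §2.3. ∎

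Since $|X|\ge3$, the spherical density of $g$ tends to infinity at $\partial U$. Put $g=\infty$ on $X$. Then $g$ is lower semicontinuous on $\hat{\mathbb C}$, so it is the increasing limit of positive continuous conformal metrics $\psi_n$.

Choose finite families $\mathcal D_n$ of disjoint closed round disks in $X$ as follows. If $X$ has no round component, let $\mathcal D_n$ be empty. Otherwise take the first $n$ round components, or all of them if there are fewer. Shrink the first by an amount tending to zero, and insert two small disks in the gap. Every round component is then a limit of disks of $\mathcal D_n$.

Let $\Gamma_n$ be the reflection group of $\mathcal D_n$, let $\Gamma_n^+$ be its orientation preserving subgroup, and let $\Omega_n$ be its domain of discontinuity. The complement $W_n$ of the open disks is a compact fundamental domain containing $U$.

**Lemma 6.2.** *There is a smooth $\Gamma_n$-invariant conformal metric $g_n$ on $\Omega_n$, of curvature greater than $-1$, such that $e^{-1/n}\psi_n\le g_n\le e^{1/n}g$ on $U$.*

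*Proof.* Let $\sigma$ be the Poincaré metric of $\Omega_n$, or the spherical metric if $\mathcal D_n$ is empty. Let $\kappa=\mp1$ be its curvature. Choose $c\ge1$ with $c\sigma\ge\psi_n$ on $W_n$.

The metric $\min(g,c\sigma)$ equals $c\sigma$ near $X\cap W_n$, and in particular near $\partial W_n$. It extends by reflection to a metric $e^w\sigma$ on $\Omega_n$. On the closed surface $\Omega_n/\Gamma_n^+$, the function $w$ is bounded and satisfies
$$\Delta w\le\kappa+e^{2w}.\tag{6.1}$$
Also $w\ge w_0$, where $w_0$ is the continuous invariant function with $e^{w_0}\sigma=\psi_n$ on $W_n$.

For large $A$, the function $\Phi(y)=Ay-\kappa-e^{2y}$ increases on $(-\infty,\log c]$. Put
$$w_A=(A-\Delta)^{-1}\Phi(w).$$
This function is continuous. Since $(A-\Delta)w\ge\Phi(w)$, we have $w_A\le w$. Hence $(A-\Delta)w_A\ge\Phi(w_A)$, so $w_A$ satisfies (6.1). Moreover, as $A\to\infty$,
$$w_A\ge A(A-\Delta)^{-1}w_0-O(1/A)=w_0-o(1)$$
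uniformly.

Now smooth $w_A$ by the heat semigroup for a short time and add a small positive constant. Since $w_A$ is continuous, the result is uniformly close to $w_A$ and satisfies (6.1) strictly. All these operations preserve the reflection symmetry. ∎

**Lemma 6.3.** *Fix $z_0\in U$. The $g_n$-distances converge locally uniformly on $U$ to the $g$-distance. For each $R$, the $g_n$-balls of radius $R$ about $z_0$ eventually lie in a fixed compact subset of $U$.*

*Proof.* Consider paths starting in a compact subset of $U$, the $n$-th having $\psi_n$-length at most $R$. Their spherical lengths are bounded, so a subsequence converges. The limit has $\psi_k$-length at most $R$ for every $k$, hence $g$-length at most $R$. By completeness it stays in $U$.

Thus such paths eventually stay in a fixed compact subset of $U$, and the $\psi_n$-distances increase to the $g$-distance. Dini's theorem and Lemma 6.2 give both assertions. ∎

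### 6.2. Realization of the approximating metrics

We use the following theorem [S1]. Existence is due to Labourie, and the case of the ball to Alexandrov and Pogorelov.

**Theorem 6.4 (Schlenker).** *Let $M$ be a ball or a handlebody of genus at least two. Every smooth metric on $\partial M$ of curvature greater than $-1$ is induced by a hyperbolic metric on $M$ with smooth strictly convex boundary. This metric is unique up to isotopy.*

Apply this to $M=(\mathbf H^3\cup\Omega_n)/\Gamma_n^+$ and $g_n$. The universal cover develops onto a convex body $K_n$, and we obtain an isometry $F_n:(\Omega_n,g_n)\to\partial K_n$. The ideal boundary of $K_n$ is empty or is the Cantor limit set of a convex cocompact free group. By Lemma 4.1, $(K_n,F_n)$ is a parametrized body.

If $\mathcal D_n$ is nonempty, the reflections induce an involution of $M$ preserving $g_n$. By uniqueness, its restriction to $\partial M$ extends to an isometry of the new hyperbolic metric. Here we use that an isometry of $\partial M$ isotopic to the identity is the identity.

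Lifting, we see that $F_n$ conjugates reflection in $\partial D$, for $D\in\mathcal D_n$, to a nontrivial isometry of $\mathbf H^3$. This isometry fixes a Jordan curve pointwise, so it is reflection in a plane. Thus each $\partial D$ is the circle of a mirror.

### 6.3. Finishing the proof

Normalize $F_n(z_0)=o$, and pass to a subsequence so that $K_n$ converges to a closed convex set $\widetilde K$. By Lemmas 6.2 and 6.3, the area of $\partial K_n$ in the unit ball about $o$ is bounded below. If $\dim\widetilde K\le1$, this area would tend to zero, by monotonicity of the area of convex surfaces under inclusion. So $\dim\widetilde K\ge2$.

By Theorem 2.1 and Lemma 6.3, a subsequence of $F_n$ converges locally uniformly on $U$ to an isometry $f$ from $(U,g)$ onto a component $S$ of $\partial\widetilde K$. As a map into $\mathbf H^3$, $f$ is proper.

The surface $S$ is the boundary of a convex set $K$:

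- If $\widetilde K$ has interior, add to it the complementary components not adjacent to $S$.
- If $\widetilde K$ is a plane, take a half-space bounded by it.
- In the remaining case, take $K=\widetilde K$.

In all cases $\mathbf S^2\setminus Y$ is connected.

By Proposition 5.1, $f$ extends continuously, and $\phi$ is a homeomorphism from $\partial X$ onto $\overline{\partial K}\cap\mathbf S^2=\partial Y$ satisfying (1.2). For a round component $D$ of $X$, the curve $\phi(\partial D)$ is a round circle and a component of $\partial Y$. So it bounds a round component of $Y$. Proposition 5.1(c) also gives (1.3). ∎

## 7. Proof of part (b) of Theorem 1.1

If $K$ is a half-space, take $f$ to be the nearest point projection from $\mathbf S^2\setminus Y$. Then $\phi$ is the identity. We exclude this case from now on. Fix a point $o$ in the relative interior of $K$, and let $B_n$ be balls about $o$ whose radii tend to infinity sufficiently fast.

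### 7.1. Approximation of the convex set

Suppose first that $\dim K=3$. Let $Y_1,Y_2,\dots$ be the round components of $Y$, and let $P_i$ be the planes they span. The set $K$ contains the half-space over $Y_i$. Moreover $P_i$ lies in the interior of $K$, since otherwise $P_i$ would support $K$ and $K$ would be a half-space.

Let $\Gamma_n$ be generated by the reflections in those $P_i$ with $i\le n$. Let $Q_n$ be the closed region between these planes. Choose $B_n$ so that its interior meets each of them, and put
$$K_n=\operatorname{conv}(\Gamma_nB_n)\cap\bigcap_{\gamma\in\Gamma_n}\gamma K.$$
The complement of $K$ lies in the interior of the fundamental domain $Q_n$. Hence $\partial K_n$ contains $\partial K\cap\operatorname{int}B_n$, and the sections $K_n\cap P_i$ exhaust $P_i$ as $n\to\infty$. The group $\Gamma_n$ is convex cocompact, so the ideal boundary of $K_n$ is its totally disconnected limit set.

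The surface $\partial K_n\cap Q_n$ is a compact bordered surface of genus zero. Its boundary curves are fixed by anticonformal involutions of $\partial K_n$. Koebe's theorem for finitely connected domains parametrizes it conformally by the closure of a circle domain, or by the sphere if there is no boundary.

Extend this parametrization by Schwarz reflection. By Lemma 4.1 we obtain a parametrized body $(K_n,F_n)$ with mirrors $(T_n^i,P_i)$, $i\le n$.

Now suppose that $\dim K=2$. Then $Y$ has no round components. Let $K_n$ be the convex hull of $K\cap B_n$ and two points close to $o$ on either side of the plane of $K$. If these points are close enough, the natural map from the double of $K\cap B_n$ to $\partial K_n$ is $(1+1/n)$-bi-Lipschitz and moves points by less than $1/n$. Let $F_n$ uniformize the sphere $\partial K_n$.

### 7.2. Finishing the proof

In both cases, $F_n^{-1}$ defines quasiconformal embeddings of an exhaustion of $\partial K$ into $\hat{\mathbb C}$, with dilatations tending to $1$. Normalize them to send three fixed points to $0,1,\infty$. A subsequence converges to a conformal homeomorphism from $\partial K$ onto a domain $U=\hat{\mathbb C}\setminus X$.

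Let $f$ be its inverse. Then $f$ is proper as a map into $\mathbf H^3$, and $F_n\to f$ locally uniformly on $U$. By Proposition 5.1, $f$ is controlled.

Fix $i$ and $y\in\partial Y_i$. Since $K_n\cap P_i$ exhausts $P_i$, there are points $z_n\in T_n^i$ with $F_n(z_n)\to y$. Proposition 5.1(a) gives $z_n\to\phi^{-1}(y)$. So every subsequential limit of the circles $T_n^i$ contains the Jordan curve $\phi^{-1}(\partial Y_i)$, and must equal it.

This curve is therefore a round circle, and it bounds a round component of $X$. Proposition 5.1(c) gives (1.3). ∎

## 8. Sharpness of the estimates

We use one fact about ideal quadrilaterals. If the two pairs of opposite sides are at distances $w$ and $L$, then $\sinh(w/2)\sinh(L/2)=1$. In Fermi coordinates about the common perpendicular of length $w$, the quadrilateral contains the region $|x|\le w/2$, $|y|\le L/2$. This region is conformal to a rectangle of width $w$ and height
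$$2\arctan\sinh(L/2)\ge\pi-w.\tag{8.1}$$

### 8.1. Proof of Theorem 1.2

(1) Let $Y=\{|z|\le1\}\cup\{|z|\ge e^L\}$. The boundary of its convex hull is obtained by rotating the semicircle over $[1,e^L]$. Its conformal height is the (Q)-length of this semicircle, which is $\pi\sinh(L/2)$. This example is well known; see [BC].

(2) Let $Y=\{\pm e^{-L/2},\pm e^{L/2}\}$. Then $\partial K$ is a doubled ideal quadrilateral with $w\le2/\sinh(L/2)$. By (8.1), the two pairs of punctures are separated by a ring of modulus at least $(\pi-w)/2w$. By (2.1),
$$\delta_X\ge\frac{\pi^2}{w}-C\ge\frac{\pi^2}2\sinh\frac L2-C,$$
which proves (2).

(3) Let $N$ be large and even. Choose $\eta\le N^{-2}$ with $L/\eta$ an integer, and put
$$Y_\eta=\{0,\infty\}\cup\{e^{j\eta+2\pi ik/N}:j,k\in\mathbb Z\}.$$
The circumdisk of each cell of this polar grid lies in the union of the sector and the annulus containing the cell. So its interior misses $Y_\eta$. The faces of the convex hull are therefore the ideal quadrilaterals spanned by the cells, and they are permuted by the reflections of the grid.

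Map one face conformally onto an annular sector of angle $2\pi/N$ and logarithmic width $\eta'$, vertices to vertices. Extending by reflection, we see that $X=Y_{\eta'}$, with the same labeling of the points.

The edge joining $1$ to $e^{2\pi i/N}$ reaches height $\sin(\pi/N)$. Its distance $w$ from its dilate by $e^\eta$ is thus at most $\eta/\sin(\pi/N)$. By (8.1), $2\pi/(N\eta')\ge(\pi-w)/w$. Hence, as $N\to\infty$,
$$\frac{\eta'}\eta\le\frac{2\pi}{N(\pi\sin(\pi/N)-\eta)}=\frac2\pi+o(1).\tag{8.2}$$
For the quadruple $(1,-1;e^L,-e^L)$ we have $\delta_Y=L$ and $\delta_X=L\eta'/\eta$.

(4) Let $Y=Y_\eta\cup\{|z|\le1\}\cup\{|z|\ge e^L\}$. The corresponding circle domain is a ring of modulus $s_X/2\pi$ with finitely many punctures.

Round disks in the complement of $Y$ have logarithmic size $O(1/N)$. So $\partial K$ lies within $m_0$-distance $O(1/N)$ of $\mathbf S^2$. For a universal $C_1\ge1$, it agrees with the surface in (3) where $C_1/N\le t\le L-C_1/N$.

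The two end zones $t\le2C_1/N$ and $t\ge L-2C_1/N$ of $\partial K$ are covered by $O(N)$ half-balls of $m_0$-radius $O(1/N)$. By Theorem 3.1 and scaling, they have $m_0$-area $O(1/N)$.

Let $\theta$ be the angle about the axis, and let $\theta'$ be the angular coordinate of the uniformization in (3). Then $|\theta'-\theta|\le2\pi/N$. Put
$$\Theta=\theta+\chi(t)(\theta'-\theta),$$
where $\chi$ vanishes within $C_1/N$ of $0$ and $L$, equals $1$ outside the end zones, and satisfies $0\le\chi\le1$ and $|\chi'|\le N$.

On the end zones, $|\nabla\Theta|\le\chi|\nabla\theta'|+C$ in the metric $m_0$. The energy of $\theta'$ on each layer of faces is $2\pi\eta'$. Therefore $\Theta$ has energy at most $2\pi L\eta'/\eta+O(1/N)$. Since $\Theta$ winds once around the ring, its energy is at least $2\pi s_X$. Now (8.2) proves (4). ∎

### 8.2. Proof of Corollary 1.3

Put $\rho=|a-b||c-d|/(|a-c||b-d|)$. By (1.1) and Ptolemy's inequality,
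$$1/\rho\le\cosh\delta(a,b;c,d)\le1+2/\rho.$$
The lower bound in (1.2) gives $\rho_X\le C\rho_Y^{2/\pi}$ for small $\rho_Y$. The upper bound, applied to $(a,c;b,d)$, gives $\rho_X\le\exp(C\sqrt{1+\rho_Y})$ in all cases. So $\phi^{-1}$, and hence $\phi$, is uniformly quasi-Möbius.

For a close pair $x,x'$, choose $c,d\in\{0,1,\infty\}$ away from it. Then
$$\delta_X=\log\frac1{|x-x'|}+O(1),\qquad\delta_Y\le\log\frac1{|\phi x-\phi x'|}+O(1).$$
The same holds with the roles of $X$ and $Y$ exchanged. The two moduli of continuity follow from (1.2).

In example (3), $|\phi^{-1}(y)|=|y|^{\eta'/\eta}$, so by (8.2) the exponent $2/\pi$ is optimal. Example (2), with $L\to\infty$, shows that the exponent $-2$ is optimal. ∎

## References

[Ah] L. Ahlfors, *Lectures on quasiconformal mappings*, 2nd ed., Amer. Math. Soc., 2006.

[Al] A. D. Alexandrov, *Selected works II: Intrinsic geometry of convex surfaces*, Chapman & Hall/CRC, 2006.

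[BDMS] F. Bonsante, J. Danciger, S. Maloni, J.-M. Schlenker, The induced metric on the boundary of the convex hull of a quasicircle in hyperbolic and anti-de Sitter geometry, *Geom. Topol.* 25 (2021).

[BC] M. Bridgeman, R. Canary, The Thurston metric on hyperbolic domains and boundaries of convex hulls, *Geom. Funct. Anal.* 20 (2010).

[BF] B. Brown Flinn, Hyperbolic convexity and level sets of analytic functions, *Indiana Univ. Math. J.* 32 (1983), 831–841.

[Cr] E. Crane, A note on the Hayman–Wu theorem, *Comput. Methods Funct. Theory* 8 (2008).

[EM] D. Epstein, A. Marden, Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces, London Math. Soc. Lecture Note Ser. 111, 1987.

[HS] Z.-X. He, O. Schramm, Fixed points, Koebe uniformization and circle packings, *Ann. of Math.* 137 (1993), 369–406.

[LLR] F. Luo, Y. Luo, Z. Rao, A rigidity theorem for convex sets in hyperbolic 3-space, arXiv:2602.23558.

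[LW] F. Luo, T. Wu, The Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space, arXiv:1910.08001.

[MM] A. Marden, V. Markovic, Characterisation of plane regions that support quasiconformal mappings to their domes, *Bull. London Math. Soc.* 39 (2007).

[O] OpenAI, Koebe's circle-domain conjecture, preprint, 2026, github.com/openai/math.

[Re] Yu. G. Reshetnyak, Two-dimensional manifolds of bounded curvature, in *Geometry IV*, Encyclopaedia Math. Sci. 70, Springer, 1993.

[Ri] T. Richard, Canonical smoothing of compact Aleksandrov surfaces, *Ann. Sci. Éc. Norm. Supér.* 51 (2018).

[S1] J.-M. Schlenker, Hyperbolic manifolds with convex boundary, *Invent. Math.* 163 (2006), 109–169.

[S2] J.-M. Schlenker, The Weyl problem for unbounded convex domains in $\mathbb H^3$, arXiv:2106.02101.

[Z1] X. Zhao, Rigidity theorems for the Weyl problem of convex surfaces in hyperbolic 3-space, arXiv:2606.15402.

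[Z2] X. Zhao, The Weyl problem for planar CBB$(-1)$ surfaces in hyperbolic 3-space, arXiv:2610.35744.
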